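# Direct images of holonomic Cherednik modules: a short proof for all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thompson proved that, for regular parameters, pushforward along an affine open embedding preserves holonomic modules over a rational Cherednik algebra. We give a direct proof from the PBW theorem and Gabber's involutivity theorem. It needs no condition on the parameters.

## 1. Statement and context

Let a finite group $W$ act on a smooth connected affine complex variety $X$. Let $H$ be a Cherednik algebra of $(X,W)$, with any parameter $c$ and any twist [E]. The reader may take $X$ to be a representation $\mathfrak h$ of $W$ and $H=H_c(W,\mathfrak h)$; the proof is the same.

Put $V=T^*X$, with symplectic form $\omega=d(\xi\,dx)$. The order (or geometric) filtration has $\operatorname{gr}H=\mathcal O(V)\rtimes W$. For a finitely generated module $M$ with a good filtration, let $\operatorname{SS}(M)\subset V$ be the support of $\operatorname{gr}M$. The module is *holonomic* if $\omega$ vanishes on $\operatorname{SS}(M)$. We check in §2 that this is the definition used in [T, §§2.4, 4.1]. Subquotients and finite sums of holonomic modules are holonomic.

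Let $0\ne f\in\mathcal O(X)^W$, and let $j:U=\{f\ne0\}\hookrightarrow X$. The Cherednik algebra of $U$ is $H_f=\bigcup_n Hf^{-n}$, and the pushforward $j_0$ is restriction of scalars from $H_f$ to $H$.

**Theorem.** *For every parameter $c$, if $M$ is a holonomic $H_f$-module, then $j_0M$ is a holonomic $H$-module. In particular, it is finitely generated.*

Every nonempty $W$-stable affine open subset of $\mathfrak h$ has the form $\{f\neq 0\}$ with $f$ invariant: its complement is empty or a hypersurface, and one multiplies the $W$-translates of an equation. So the theorem contains the main result of [T], Theorem 5.1, which assumes that $X=\mathfrak h$ and that $c$ is regular.

**Previous proofs.** Thompson [T] uses a Fourier transform and two substantial preliminary results. One is a Kashiwara equivalence, proved with Bezrukavnikov–Etingof completions and semisimplicity of category $\mathcal O$. The other characterizes holonomicity by Gelfand–Kirillov dimension. It rests on Losev's generalized Bernstein inequality [Lo], whose proof uses Gabber's theorem together with completions along symplectic leaves.

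The strongest earlier result that I know is due to Bellamy, Etingof and Thompson [BET]. They treat open embeddings of smooth varieties by proving an extension theorem for holonomic modules, then finite length, and then a theory of $b$-functions over $\mathbb C(s)$. Their first version allowed all $c$. After Losev announced a gap in the proof of [Lo, Theorem 1.1], they imposed a genericity condition; see the introduction to the revised [BET]. Roughly, $c$ must be spherical on the factors $G(m,p,n)$ of the local reflection groups and regular on the other factors.

**What is new.** The proof below replaces all of these preliminary results by one proposition: isotropy is constant in a certain one-parameter family of characteristic varieties. We use it once in each direction. We need no Bernstein inequality, finite length, extension theorem, completion, category $\mathcal O$ or homological algebra, and no result of [T], [Lo] or [BET]. As a by-product, the condition on $c$ disappears.

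**Borrowed ideas.** Deducing finite generation from a functional equation for $f^s$ is Bernstein's idea [B]. Obtaining that equation from an endomorphism of a holonomic module is Kashiwara's [K]. Interpolation between filtrations appears in Laurent's work [La] and, as a Gröbner walk, in [SST, Chapter 2] and [S]. Lemma 1 below is the standard Gröbner argument, and Lemma 2 is a variant of the familiar fact that limits of isotropic varieties are isotropic. We prove both.

## 2. What we use

Let $\mathcal D$ be the algebra of (twisted) differential operators on the complement of the reflection hypersurfaces. Then $H$ is the subalgebra of $\mathcal D\rtimes W$ generated by $\mathcal O(X)$, $W$ and the Dunkl operators $D_y=\partial_y+(\text{order }0)$. The **PBW theorem** [EG, E] says that the filtration by the number of Dunkl operators is the filtration by order, and that $\operatorname{gr}H=\mathcal O(V)\rtimes W$. We need two consequences.

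**(H1)** If $P,P'\in H$ have orders $d,d'$ and symbols $p,p'\in\mathcal O(V)^W$, then $[P,P']$ has symbol $\{p,p'\}$ in degree $d+d'-1$.

Indeed, up to lower order, $P$ and $P'$ are invariant elements of $\mathcal D$. Their symbols are central, so the lower order terms contribute only in order at most $d+d'-2$.

**(H2)** Let $s$ be a central variable of order $1$. If $P\in H_f$ has symbol $p(x,\xi)\in\mathcal O(T^*U)$, there is $\widetilde P\in H_f[s]$ with symbol $p(x,\xi-s\,df/f)$ such that $\widetilde P(n)=f^nPf^{-n}$ for all $n\in\mathbb Z$.

This follows from $f^nD_yf^{-n}=D_y-n\,\partial_y(f)/f$.

**Gabber's theorem** [G, Theorem I]. *Let $B$ be an $\mathbb N$-filtered $\mathbb C$-algebra with $\operatorname{gr}B$ commutative and Noetherian, and let $N$ be a $B$-module with a good filtration. Then $\sqrt{\operatorname{Ann}\operatorname{gr}N}$ is closed under the Poisson bracket of degree $-1$ induced by the commutator.*

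We also use two elementary facts. A form *vanishes on* a subvariety if its restriction to a dense smooth open subset is zero.

**(F)** If a regular form vanishes on $Z$, it vanishes on every subvariety of $\overline Z$. If $\pi^*\alpha$ vanishes on $Z$, then $\alpha$ vanishes on $\overline{\pi(Z)}$.

The second statement is generic smoothness. For the first, reduce by induction to a prime divisor and pull back to the normalization, which is smooth in codimension one.

**(N)** Let $S$ be a finitely generated commutative algebra with a $W$-action, and let $J\subset S\rtimes W$ be a left ideal. The support of $(S\rtimes W)/J$ over $S$ is $W$-stable, hence cut out by invariants. An invariant vanishes on it if and only if one of its powers lies in $J$.

This is the Nullstellensatz, since invariants are central.

Finally, [T] defines holonomicity by isotropy in each symplectic leaf of $V/W$. The leaves are covered, by étale symplectic maps, by the sets of points of $V$ with a given stabilizer. These finitely many sets partition $V$. By (F), the definition in [T] is therefore equivalent to ours.

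## 3. A family of characteristic varieties

Put
$$A=H\otimes\mathbb C\langle s,t\rangle/(st-ts-t),\qquad S=\mathcal O(V)[s,t],\qquad \bar A=S\rtimes W.$$
The algebra $\bar A$ is bigraded by order $d$ and $t$-degree $k$, where $s$ has order $1$ and $t$ has order $0$. Choose a linear splitting of the filtration of $H$, and use it to identify $A=\bigoplus_{i,k} Hs^it^k$ with $\bar A$ as a vector space. Then:

**(A1)** The products in $A$ and in $\bar A$ of two bihomogeneous elements differ by terms of the same $t$-degree and smaller order.

**(A2)** For bihomogeneous $p,p'\in S^W$ of orders $d,d'$, their commutator in $A$ is $\{p,p'\}$ plus terms of order at most $d+d'-2$. Here the bracket of $V$ is extended by $\{s,t\}=t$. This follows from (H1).

Let $E=\operatorname{Spec}S=V\times\mathbb C_s\times\mathbb C_t$. On $\{t\ne0\}$ the bracket comes from the symplectic form
$$\Omega=d\Big(\xi\,dx+s\,\frac{dt}t\Big)=\omega+ds\wedge \frac{dt}t .$$
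Call a closed subset $\Sigma\subset E$ *isotropic* if

* $\Omega$ vanishes on $\Sigma\cap\{t\ne0\}$, and
* $\omega$ vanishes on $\Sigma\cap\{t=0,\ s=\sigma\}$ for each $\sigma\in\mathbb C$.

By (F), closed subsets of isotropic sets are isotropic.

For real $a\ge0$, give bidegree $(d,k)$ the *weight* $d+ak$. For $0\neq P\in A$, let $\operatorname{in}_aP\in\bar A$ be its part of largest weight. Let $\operatorname{in}_\infty P$ be its bihomogeneous component with largest $k$ and, for that $k$, largest $d$.

For a left ideal $I\subset A$ and $a\in[0,\infty]$, let $I_a$ be the span of the $\operatorname{in}_aP$ with $0\neq P\in I$. By (A1), it is a left ideal of $\bar A$. It is graded by weight, and bigraded if $a$ is irrational or $\infty$. Each of its nonzero homogeneous elements has the form $\operatorname{in}_aP$ with $P\in I$. Put
$$\Sigma_a=\operatorname{Supp}_S(\bar A/I_a)\subset E .$$

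**Proposition.** *If $\Sigma_a$ is isotropic for one $a\in[0,\infty]$, it is isotropic for all $a\in[0,\infty]$.*

We prove this in §5, after deducing the theorem.

## 4. Proof of the theorem

We first use the proposition from $\infty$ to $0$.

**Corollary.** *Let $\theta$ be an endomorphism of a holonomic $H$-module $Q$, and let $v\in Q$. Then $b(\theta)v=0$ for some nonzero polynomial $b$.*

*Proof.* Let $t$ act on $Q$ by $\theta$, and let $I'$ be the annihilator of $v$ in $H[t]$. Put $I=AI'=\bigoplus_i s^iI'$.

Since $Q$ is Noetherian, $I'$ contains a monic polynomial in $t$ with coefficients in $H$. It also contains $\operatorname{Ann}_H(v)$. By (N),
$$\Sigma_\infty\subset \operatorname{SS}(Hv)\times\mathbb C_s\times\{0\}.$$
So $\Sigma_\infty$ is isotropic, and hence so is $\Sigma_0$.

The ideal $I_0$ is generated by elements not involving $s$, so $\Sigma_0$ is stable under translation in $s$. Contracting $\Omega$ with $\partial_s$ gives $dt/t$. Thus $t$ is constant on each irreducible component of $\Sigma_0$. By (N), $I_0$ contains a nonzero $b(t)\in\mathbb C[t]$. Its weight is $0$, the least possible, so $b(t)\in I\cap H[t]=I'$. ∎

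Now let $M$ be a holonomic $H_f$-module. It is a finite sum of cyclic submodules, so we may assume $M=H_fu$. The algebra $A$ acts on sequences $\psi:\mathbb Z\to M$, with $H$ acting termwise and
$$(s\psi)(n)=n\psi(n),\qquad (t\psi)(n)=\psi(n-1).$$
Let $I\subset A$ be the annihilator of the sequence $\phi(n)=f^nu$. Put $R=H[s]$.

**Step 1: $\Sigma_0$ is isotropic.** We have $ft-1\in I$. If $Pu=0$ and $\widetilde P$ is as in (H2), then $f^m\widetilde P\in I$ for large $m$. By (N), every point of $\Sigma_0$ satisfies
$$f(x)t=1,\qquad (x,\eta)\in \operatorname{SS}(M),\qquad\text{where }\eta=\xi-s\,df/f .$$
On this set $\xi\,dx+s\,dt/t=\eta\,dx$. Since $M$ is holonomic, $\Omega$ vanishes there.

By the proposition, $\Sigma_\infty$ is isotropic. It is also stable under scaling $t$ and under scaling $(\xi,s)$, because $I_\infty$ is bigraded.

**Step 2: each $Hf^nu$ is holonomic.** Put $Y=\Sigma_\infty\cap\{t=0\}\subset V\times\mathbb C_s$, and $\Lambda=Y\cap\{s=0\}\subset V$. Then $\omega$ vanishes on $\Lambda$. Scaling $t$ to zero shows that $\Sigma_\infty\subset Y\times\mathbb C_t$.

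By (N), we can cut out $Y$ by nonzero homogeneous elements $p_i\in\mathcal O(V)^W[s]$ lying in $I_\infty$. Write $p_i=\operatorname{in}_\infty P_i$ with $P_i\in I$. Since $p_i$ does not involve $t$, neither does $P_i$. So $P_i\in R$, and its symbol is $p_i$.

Now $P_i(n)f^nu=0$, and the symbol of $P_i(n)$ in degree $\deg p_i$ is $p_i|_{s=0}$. These functions cut out $\Lambda$. Hence $\operatorname{SS}(Hf^nu)\subset\Lambda$.

**Step 3: $Q=R\phi/Rf\phi$ is a holonomic $H$-module.** The vector field $t\partial_t$ is tangent to $\Sigma_\infty$, and its contraction with $\Omega$ is $-ds$. So $s$ is constant on each component of $\Sigma_\infty\cap\{t\ne0\}$. Scaling $(\xi,s)$ shows that the constant is $0$. Thus $st$ vanishes on $\Sigma_\infty$, and $s^kt^k\in I_\infty$ for some $k$.

Moving $t$ past an element of $R$ shifts $s$ by an integer and does not change the symbol. Hence $I$ contains an element $\sum_{i\le k}t^iL_i$ with $L_i\in R$, where $L_k$ has symbol $s^k$. The operator $t$ is invertible on sequences, and $t^{-1}\phi=f\phi$. Therefore
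$$L_k\phi=-\sum_{i<k}t^{\,i-k}L_i\phi\ \in\ Rf\phi .$$

Give $Q$ the filtration induced from $R$ by the generator $\phi$. Then $\operatorname{gr}Q$ is cyclic over $(\operatorname{gr}H)[s]$, and it is killed by the central elements $s^k$ and $p_i$. So it is finitely generated over $\operatorname{gr}H$, and each $p_i|_{s=0}$ acts nilpotently on it. Thus $Q$ is finitely generated over $H$ and $\operatorname{SS}(Q)\subset\Lambda$.

**Step 4: finite generation.** Apply the corollary to the endomorphism $s$ of $Q$ and the class of $\phi$. We obtain $0\neq b\in\mathbb C[s]$ and $L\in R$ with $b\phi=Lf\phi$, that is,
$$b(n)\,f^nu=L(n)\,f^{n+1}u\qquad(n\in\mathbb Z).$$
Hence $Hf^nu=Hf^{n+1}u$ for all sufficiently negative $n$. Since $M=\bigcup_nHf^nu$, we get $M=Hf^nu$ for some $n$. By Step 2, this module is holonomic. ∎

## 5. Proof of the proposition

For a closed subset $\Sigma\subset E$, let $\Sigma^\pm$ be the fibre at $\lambda=0$ of the closure in $E\times\mathbb C$ of
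$$\{(v,s,\lambda^{\pm1}t,\lambda):\ (v,s,t)\in\Sigma,\ \lambda\ne0\}.\tag{1}$$
These two limits commute with finite unions, and both contain $\Sigma\cap\{t=0\}$. If $Z$ is irreducible and $Z^\pm\neq\emptyset$, then $\dim Z^\pm=\dim Z$ by the principal ideal theorem.

Below, the sign $+$ is used for $a<\infty$, and the sign $-$ for $a>0$.

**Lemma 1.** *For $a'$ sufficiently close to $a$, we have $\Sigma_{a'}=\Sigma_a^+$ if $a'>a$, and $\Sigma_{a'}=\Sigma_a^-$ if $a'<a$.*

*Proof.* For $0\neq p\in\bar A$, let $p^+$ and $p^-$ be its parts of highest and lowest $t$-degree. Fix a sign, and let $J$ be the span of the $p^\pm$ with $p\in I_a$. This is a bigraded left ideal, spanned by the elements $(\operatorname{in}_aP)^\pm$ with $P\in I$. Finitely many of them, say those coming from $P_1,\dots,P_m$, generate it. For $a'$ close to $a$ on the corresponding side, $\operatorname{in}_{a'}P_i=(\operatorname{in}_aP_i)^\pm$ for all $i$. So $J\subset I_{a'}$.

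Suppose $J\ne I_{a'}$, and let $J'$ be a bigraded vector space complement of $J$ in $\bar A$. Then some nonzero $P\in I$ has $\operatorname{in}_{a'}P\in J'$. Since $J\subset I_{a'}$, we can subtract elements of $I$ to remove the $J$-components of the other terms of $P$, in decreasing order of $a'$-weight. This stops, because only finitely many weights lie below a given bound. We obtain $0\neq P\in I\cap J'$. Then $0\ne(\operatorname{in}_aP)^\pm\in J\cap J'$, a contradiction. Thus $I_{a'}=J$.

To compute the support, take the $\mathbb C[\lambda,\lambda^{-1}]$-span of the elements $p(\lambda^{\mp1}t)$ with $p(t)\in I_a$, and let $\mathcal J$ be its intersection with $\bar A[\lambda]$. Over $\lambda\neq0$, the support of the $S[\lambda]$-module $\bar A[\lambda]/\mathcal J$ is the set (1) for $\Sigma_a$. The module has no $\lambda$-torsion, so its full support is the closure of that set. Its reduction modulo $\lambda$ is $\bar A/J$, which therefore has support $\Sigma_a^\pm$. ∎

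**Lemma 2.** *If $\Sigma$ is isotropic, so are $\Sigma^+$ and $\Sigma^-$.*

*Proof.* We may assume that $\Sigma=Z$ is irreducible and not contained in $\{t=0\}$. Let $\overline Z$ be its closure in $V\times\mathbb C_s\times\mathbb P^1$, let $\partial Z=\overline Z\cap\{t=0\text{ or }\infty\}$, and let $\pi$ be the projection forgetting $t$. If $\lambda\to0$ and $\lambda^{\pm1}t$ has a finite nonzero limit, then $t$ tends to $\infty$ or $0$. So
$$Z^\pm\subset\big(\pi(\overline Z)\times\{0\}\big)\cup\big(\pi(\partial Z)\times\mathbb C^*\big).$$
By (F), it suffices to show that $\omega$ and $ds$ vanish on $\partial Z$ and on every fibre of $s:\overline Z\to\mathbb C$.

On $Z$ we have $\omega=-ds\wedge dt/t$. This settles the case where $s$ is constant on $Z$. Otherwise the sets in question are unions of prime divisors. Let $\Delta$ be a prime divisor over one of them in the normalization of $\overline Z$. Near a general point, write $\Delta=\{z=0\}$ with $z$ a local coordinate, and $t=z^me$ with $e$ a unit. Then
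$$\omega=-m\,ds\wedge\frac{dz}z-ds\wedge\frac{de}e .$$
If $\Delta$ lies over $\partial Z$, then $m\neq0$, and regularity of $\omega$ forces $ds|_\Delta=0$. So in every case $s$ is constant on $\Delta$. Write $s=\sigma+zg$ with $\sigma\in\mathbb C$ and $g$ regular. Then $\omega=-m\,dg\wedge dz-ds\wedge de/e$, which restricts to zero on $\Delta$. ∎

For the converse we need coisotropy. A component of $\Sigma_a$ need not be coisotropic in $E$. It is, however, coisotropic in a fixed locus, and its limits stay in that locus.

For an irreducible $Z\subset E$, let $K\subset W$ be the subgroup fixing $Z$ pointwise. Let $V_Z$ be the connected component of $V^K$ with $Z\subset V_Z\times\mathbb C^2$. It is a closed symplectic submanifold of $V$.

**Lemma 3.** *Let $a$ be rational, and let $Z$ be an irreducible component of $\Sigma_a$ not contained in $\{t=0\}$. At a general point, $Z$ is coisotropic in $(V_Z\times\mathbb C\times\mathbb C^*,\Omega)$.*

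*Proof.* Write $a=m/q$ in lowest terms. Let $\Gamma=W\times\mu_q$, where the $q$-th roots of unity scale $t$. The weight determines the $t$-degree modulo $q$, so $\Sigma_a$ is $\Gamma$-stable. The finitely generated algebra
$$C=S^\Gamma=\mathcal O(V)^W[s,t^q]$$
is central in $\bar A$, and $\bar A$ is a finite $C$-module. The weights of $C$ are integers; let $C_i$ be its part of weight $i$. We claim that the ideal $\mathfrak a\subset C$ of functions vanishing on $\Sigma_a$ satisfies $\{\mathfrak a,\mathfrak a\}\subset\mathfrak a$.

To apply Gabber's theorem, we refilter $A$ so that its associated graded algebra is commutative. Let $A_{\le\alpha}$ be the span of the terms of weight at most $\alpha$, and put
$$G_i=C_i\oplus A_{\le i-1}\qquad(i\in\mathbb N).$$
By (A1), $G_iG_j\subset G_{i+j}$ and $[G_i,A_{\le j-1}]\subset A_{\le i+j-2}$. Together with (A2), this gives $[G_i,G_j]\subset G_{i+j-1}$ and shows that the projection $\operatorname{gr}^GA\to C$ is a Poisson homomorphism. Its kernel $\mathfrak n=\bigoplus_{i\ge1} A_{\le i-1}/G_{i-1}$ has square zero, and $\mathfrak n\cong\bar A/C$ as a $C$-module. Thus $\operatorname{gr}^GA$ is commutative and finitely generated.

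Let $N_\alpha$ be the image of $A_{\le\alpha}$ in $A/I$. The $\operatorname{gr}^GA$-module $\bigoplus_{i\in\mathbb Z}N_i/N_{i-1}$ is killed by $\mathfrak n$. Inserting the steps $N_{i-l/q}$, for $0<l<q$, gives it a finite filtration by $C$-submodules with associated graded module $\bar A/I_a$. So it is finite over $C$, and the radical of its annihilator in $C$ is $\mathfrak a$. Gabber's theorem now proves the claim.

A general point $z\in Z$ is a smooth point of $\Sigma_a$ with $t\neq0$, and its stabilizer in $\Gamma$ is $K$. Every $K$-invariant covector $\ell$ at $z$ that kills $T_zZ$ is the differential of an element of $\mathfrak a$. To see this, choose $g\in S$ vanishing on $\Sigma_a$ with $d_zg=\ell$. Choose $h\in S$ equal to $1$ at $z$ and to $0$ on the rest of $\Gamma z$. Then $|K|^{-1}\sum_{\gamma\in\Gamma}\gamma(gh)$ is the required element.

By the claim, the Poisson bivector vanishes on every pair of such covectors. The space $(T_zE)^K$ is symplectically orthogonal to its $K$-stable complement. Hence $T_zZ$ is coisotropic in $(T_zE)^K=T_z(V_Z\times\mathbb C\times\mathbb C^*)$. ∎

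*Proof of the proposition.* Since $[0,\infty]$ is connected, it suffices to show that isotropy of $\Sigma_a$ is locally constant in $a$. By Lemmas 1 and 2, it remains to show that if one of the limits $\Sigma_a^\pm$ is isotropic, then so is $\Sigma_a$.

If $a$ is irrational or $\infty$, then $I_a$ is bigraded and $\Sigma_a^\pm=\Sigma_a$. So let $a=m/q$ be rational. The set $\Sigma_a\cap\{t=0\}$ lies in $\Sigma_a^\pm$, hence is isotropic. Let $Z$ be a component of $\Sigma_a$ not contained in $\{t=0\}$.

The limit $Z^\pm$ is nonempty. This is clear for $Z^+$. For $Z^-$ we have $m>0$, and $Z$ is stable under
$$(x,\xi,s,t)\mapsto(x,\rho^q\xi,\rho^qs,\rho^mt),\qquad\rho\in\mathbb C^*.$$
Letting $\rho\to0$ gives a point of $Z\cap\{t=0\}\subset Z^-$.

Now $Z^\pm$ is an isotropic subset of $V_Z\times\mathbb C^2$. Its part in $\{t\neq0\}$ has dimension at most $\frac12\dim V_Z+1$. So does its part in $\{t=0\}$, where each fibre of $s$ has dimension at most $\frac12\dim V_Z$. Thus
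$$\dim Z=\dim Z^\pm\le\tfrac12\dim(V_Z\times\mathbb C\times\mathbb C^*).$$
A coisotropic subspace of at most half the ambient dimension is Lagrangian. By Lemma 3, $\Omega$ therefore vanishes on $Z\cap\{t\neq0\}$. ∎

**Remark.** Any $W$-stable open subset of $X$ has a finite cover by sets $\{f_i\neq0\}$ with $f_i$ invariant. The Čech complex of this cover computes the derived pushforward of a holonomic module, and by the theorem its terms are holonomic. So derived pushforward along any equivariant open embedding has holonomic cohomology, for every $c$. We do not address the expectation in [BET] that holonomic modules have finite length for every $c$.
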